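\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence at temperature zero for H\'enon maps]{Convergence at temperature zero\\ for H\'enon maps at the first bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the strongly dissipative H\'enon map at the first bifurcation, we prove that the equilibrium measures for the potential $-t\log J^u$ converge as $t\to+\infty$, and we identify the limit. If the Jacobian $b$ is positive, the limit is the Dirac measure at a fixed saddle. If $b$ is negative, it is carried by one periodic orbit of period about $\log_4(1/|b|)$, except along a sequence of values of $b$ at which it is the average of two periodic measures. These results persist under analytic perturbations of the family. We also give H\'enon-like families which have no Lyapunov minimizing measure, and whose equilibrium measures converge to the Lyapunov maximizing one.
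\end{abstract}

\maketitle

\section{Introduction}
A horseshoe which is deformed continuously can lose its hyperbolicity through a tangency between its own stable and unstable leaves. The standard example is the H\'enon family, which we treat together with its analytic perturbations:
\begin{equation}\label{family}
f_{a,b}(x,y)=(x^2-a-b\phi(x,y),\,x),\qquad 0<|b|\ll1.
\end{equation}
Here $\phi$ is smooth, $\inf\partial_y\phi>0$, $\phi-y$ is bounded in $C^2(\mathbb R^2)$, and $\phi|(-4,4)^2$ extends to a bounded holomorphic function on $\{|x|<4,|y|<4\}$. Closeness of two such functions refers to the supremum norm on this bidisc. The H\'enon family is the case $\phi=y$. The map preserves orientation if and only if $b>0$.

In the coordinates $(-x/a,|b|^{1/3}y)$, the family \eqref{family} is H\'enon-like in the sense of \cite{CLR,T}. It has fixed saddles $P$ near $(-1,-1)$ and $Q$ near $(2,2)$. By \cite{BS,CLR} there is a \emph{first bifurcation parameter} $a^*(b)$ such that:
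\begin{itemize}
\item $a^*(b)$ tends to $2$ with $b\to0$;
\item for $a>a^*$ the non wandering set is a uniformly hyperbolic horseshoe;
\item for $a=a^*$, $W^s(Q)$ is tangent to $W^u(Q)$ if $b>0$, and to $W^u(P)$ if $b<0$.
\end{itemize}

Put $f=f_{a^*(b),b}$. Let $\Omega$ be its non wandering set, which is compact, and $\mathcal M(f)$ the space of invariant Borel probability measures. At each $z\in\Omega$ there is a unique line $E^u_z$ which is contracted exponentially under backward iteration \cite[Proposition 4.1]{ST1}. Set
$$J^u(z)=\|D_zf|E^u_z\|,\qquad\lambda^u(\mu)=\int\log J^ud\mu,\qquad\lambda^u_m=\inf_{\mu\in\mathcal M(f)}\lambda^u(\mu).$$
A measure attaining $\lambda^u_m$ is called \emph{Lyapunov minimizing}. An \emph{equilibrium measure} for $-t\log J^u$ is one which maximizes $h(\mu)-t\lambda^u(\mu)$, where $h$ is the entropy. Throughout, $\mu_t$ denotes an arbitrary equilibrium measure for $-t\log J^u$. The limit $t\to+\infty$ is the limit of zero temperature.

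Senti and Takahasi proved the existence of $\mu_t$ for $t$ below a threshold \cite{ST1}, and its uniqueness for $t$ in a large bounded interval \cite{ST2}. For orientation preserving H\'enon-like maps, Takahasi \cite[Theorem A and Sect.~2.5]{T} proved that $\mu_t$ exists for every $t$ and that
\begin{equation}\label{half}
\lambda^u_m\le\tfrac12\lambda^u(\delta_Q).
\end{equation}
Assuming that \eqref{half} is strict, he showed that the accumulation points of ergodic $\mu_t$ as $t\to+\infty$ are Lyapunov minimizing, and have the largest entropy among such measures \cite[Theorems B, C]{T}. Arai, Ishii and Takahasi \cite{AIT} verified this assumption, with computer assistance, for the H\'enon family with small $b>0$.

These results do not identify the minimizing measures, and do not cover $b<0$. Nor do they give convergence of $\mu_t$, which can fail even for Lipschitz potentials on a full shift \cite{CH}. Our first two theorems settle these questions for the H\'enon family and all families near it.

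\begin{theorema}
Let $\phi$ be sufficiently close to $y$. For all sufficiently small $b>0$, $\delta_P$ is the only Lyapunov minimizing measure, and $\mu_t\to\delta_P$ as $t\to+\infty$.
\end{theorema}

The orientation reversing case is quite different. The set $\Omega$ is coded by sequences of two symbols $+$ and $-$, the constant sequences corresponding to $Q$ and $P$ respectively (Sect.~\ref{curves}). Let $\nu_n$ be the invariant probability on the periodic orbit whose itinerary repeats the word $-+\cdots+$ of length $n$.

\begin{theoremb}
Let $\phi$ be sufficiently close to $y$. There exist $z_0>0$ and an increasing sequence $\{b_n\}_{n\ge n_0}$ of negative numbers with $n4^nb_n\to-z_0$, such that the following holds for $n>n_0$.
\begin{itemize}
\item[(a)] If $b_{n_0}<b<0$, an equilibrium measure exists for every $t>0$.
\item[(b)] If $b_{n-1}<b<b_n$, then $\nu_n$ is the only Lyapunov minimizing measure, and $\mu_t\to\nu_n$ as $t\to+\infty$.
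\item[(c)] If $b=b_n$, the ergodic Lyapunov minimizing measures are $\nu_n$ and $\nu_{n+1}$, and $\mu_t\to\frac12(\nu_n+\nu_{n+1})$ as $t\to+\infty$.
\end{itemize}
\end{theoremb}

Thus the limit exists for every small $b\ne0$, and it jumps infinitely often as $b\nearrow0$. For the H\'enon family $z_0=1.98\ldots$; see \eqref{z0}.

One might hope that for every H\'enon-like family the accumulation points of $\mu_t$ are Lyapunov minimizing, with no assumption on \eqref{half}. This is false.

\begin{theoremc}
Let $\phi$ be sufficiently close to $y-x^2(4-x^2)$. For all sufficiently small $b>0$, equality holds in \eqref{half}, there is no Lyapunov minimizing measure, and $\mu_t\to\delta_Q$ as $t\to+\infty$.
\end{theoremc}

By \cite{T}, $\delta_Q$ is the measure with the \emph{largest} exponent. Leplaideur \cite{L} had found the same behavior in a model horseshoe with three symbols.

Our results have two limitations. They require $|b|$ to be small, and so do not cover the whole bifurcation curve. Also, we do not decide whether the limit exists for every H\'enon-like family.

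In Sect.~2 we develop the tools, and in Sect.~3 we prove the theorems. We use a two-dimensional version of the classical coordinate which turns $x^2-2$ into the tent map. In this coordinate the unstable derivative is $2$, corrected by an explicit term of order $b$ and by a singular term which depends on the distance to the tangency. For $b>0$ we then apply the sub-action and locking arguments of ergodic optimization \cite{CLT,YH}.

For $b<0$ the first order term favors orbits which stay near $Q$. As observed in \cite{ST1,T}, such orbits can lose half of the expansion at $Q$. To keep this advantage for much more than $\log_4(1/|b|)$ steps, however, they must first stay near $P$, and this is too costly. We prove a Peierls type estimate, in which a change of the length of the visits to $Q$ has a definite cost. The equal weights in Theorem B(c) are analogous to those found for double-well potentials on the shift in \cite{BGT}; our argument is variational.

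\section{Preliminaries}
From now on $\phi$ is close to $\phi_\kappa=y-\kappa x^2(4-x^2)$, where $\kappa\in\{0,1\}$. In particular $|\partial_y\phi-1|<1/100$ on $[-3,3]^2$. We use the following notation:
\begin{itemize}
\item $\epsilon\in\{+,-\}$ is the sign of $b$, and $y_*=-\epsilon\sqrt2$;
\item $\beta=|b|$, $\beta'=|a-2|+|b|$ and $\ell=\log_4(1/\beta)$.
\end{itemize}
Constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, do not depend on $a$, $b$ or the orbit. The symbol $o(1)$ refers to $b\to0$, uniformly over orbits, unless stated otherwise.

\subsection{Coordinates}
For complex $(a,b)$ near $(2,0)$, the map $s\mapsto\sqrt{a+b\phi(s,y)+s\circ s}$ is a contraction on holomorphic functions close to $2$ on $\{|y|<4\}$. Let $s$ be its fixed point. Then $s(y)$ is a zero of
$$\mathcal D(x,y)=s(x)-x^2+a+b\phi(x,y)$$
as a function of $x$. Let $\tilde s(y)$ be the zero near $-2$. The graph $x=s(y)$ is a local stable manifold of $Q$, and the graph $x=\tilde s(y)$ is mapped into it. Define coordinates $(w,y)$ by
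$$x=\tfrac12(s(y)+\tilde s(y))+B(y)w,\qquad B=\tfrac14(s-\tilde s).$$
The image $(w',y')$ of a point satisfies $y'=x$ and $B(x)(2-w')=\mathcal D(x,y)$. Hence
\begin{equation}\label{normal}
w'=2-(4-w^2)A(w,y),
\end{equation}
where $A$ is holomorphic in $(w,y,a,b)$ for $|w|,|y|<3.5$ and is continuous in $\phi$. For $b=0$ we have $s=-\tilde s=q$ and $A=B=q/2$, where $q$ is the root near $2$ of $q^2-q=a$.

Let $(a,b)$ be real. Along a bounded orbit $m=\sup|x|$ satisfies $m^2-a-\beta(m+C)\le m$, so $m\le2+O(\beta')$. If $|w|>2$ then $w'-2\ge3(|w|-2)$. Therefore all bounded orbits lie in $R=\{|w|\le2,|y|\le3\}$. On $R$ write $w=2\cos\theta$ with $\theta\in[0,\pi]$. If a point and its image are in $R$, then
$$\sin(\theta'/2)=\mathcal S(\theta,y):=\sqrt{A(2\cos\theta,y)}\,\sin\theta,\qquad y'=Y(\theta,y),$$
where $Y$ is the $x$-coordinate of the point. We have $\mathcal S=\sin\theta+O(\beta')$ and $Y=2\cos\theta+O(\beta')$ in $C^2$. Also $\mathcal S_y=O(\beta\sin\theta)$ and $Y_y=O(\beta)$. From $\det Df=b\,\partial_y\phi$ we get
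\begin{equation}\label{det}
Y_y\mathcal S_\theta-Y_\theta\mathcal S_y=\tfrac b4(\partial_y\phi+O(\beta')),
\end{equation}
and in particular
\begin{equation}\label{Sy}
\mathcal S_y=\tfrac b8(\partial_y\phi+O(\beta'))\quad\text{if }\theta=\pi/2+O(\beta').
\end{equation}

\subsection{The non wandering set}\label{curves}
Call $u\colon[0,\pi]\to[-3,3]$ \emph{admissible} if it is $2$-Lipschitz, and $u'$ is locally Lipschitz on $(0,\pi)$ with $|u''|\le20/\sin\theta$. Put
$$S_u(\theta)=\mathcal S(\theta,u(\theta)),\qquad Z_u(\theta)=Y(\theta,u(\theta)).$$
Then $S_u=\sin+O(\beta')$ in $C^{1,1}$. So $S_u$ has a unique critical point $c_u=\pi/2+O(\beta')$. Let $M_u$ be its maximum. Integrating $(S_u'^2+S_u^2)'=2S_u'(S_u''+S_u)$ from $c_u$ gives
\begin{equation}\label{energy}
S_u'^2=(1+O(\beta'))(M_u^2-S_u^2).
\end{equation}
If $M_u\ge1$, the equation $S_u(\theta)=\sin(\theta'/2)$ has solutions $g_{u,+}(\theta')\le c_u\le g_{u,-}(\theta')$ for all $\theta'\in[0,\pi]$. The image of the graph of $u$ then meets $R$ in the graphs of $T_\pm u=Z_u\circ g_{u,\pm}$. On $[0,0.9\pi]$,
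\begin{equation}\label{tent}
g_{u,+}=\tfrac{\theta'}2+O(\beta'),\quad g_{u,-}=\pi-\tfrac{\theta'}2+O(\beta'),\quad T_\pm u=\pm2\cos\tfrac{\theta'}2+O(\beta'),
\end{equation}
and these hold in $C^{1,1}$ on $[\pi/4,3\pi/4]$. Put $\|u\|_*=\sup|u(\theta)|\sin\theta$.

\begin{lemma}\label{graph}
Let $\mathcal V$ be a convex set of admissible functions with $M_u\ge1$, and let $u,v\in\mathcal V$.
\begin{itemize}
\item[(a)] $|g_{u,\pm}'|\le0.6$, the functions $T_\pm u$ are admissible, and $T_+u>T_-u$ on $[0,\pi)$.
\item[(b)] On $\mathcal V$, $T_\epsilon$ preserves the pointwise order and $T_{-\epsilon}$ reverses it. Moreover $\|T_\pm u-T_\pm v\|_*\le\beta\|u-v\|_*$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta=g(\theta')$ be either branch. By \eqref{energy}, $|S_u'(\theta)|\ge0.99\cos(\theta'/2)$. Differentiating the defining equation gives $|g'|\le0.51$ and $|g''|\le1/\cos(\theta'/2)\le2/\sin\theta'$. We also have $Z_u=2\cos+O(\beta')$ in $C^1$, $|Z_u''|\le3+O(\beta)/\sin\theta$ and $\sin\theta'\le3\sin\theta$. This gives admissibility. The last claim in (a) holds since $Z_u-Z_u(c_u)$ is positive to the left of $c_u$ and negative to the right.

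For $u_\tau=u+\tau(v-u)$, $\theta'<\pi$ and $\theta=g_{u_\tau,\pm}(\theta')$, implicit differentiation and \eqref{det} give
\begin{equation}\label{vary}
\partial_\tau(T_\pm u_\tau)(\theta')=\frac{b(\partial_y\phi+O(\beta'))}{4S_{u_\tau}'(\theta)}\,(v-u)(\theta).
\end{equation}
The sign of $S'_{u_\tau}(\theta)$ is $\pm$, and $\sin\theta'/|S'_{u_\tau}(\theta)|\le2.1\sin\theta$. Hence (b) holds.
\end{proof}

We next locate the tangency. Consider the past itinerary $(\ldots,\epsilon,\epsilon,-\epsilon)$. At $(a,b)=(2,0)$, the backward orbit of $\theta=\pi/2$ with this itinerary stays away from $\pi/2$ and $\pi$. By the implicit function theorem in $\ell^\infty$, it continues to a locally unique backward orbit of a point $(\theta,\hat u(\theta))$, holomorphically in $(\theta,a,b)$ near $(\pi/2,2,0)$. Here $\hat u(\pi/2)=y_*+O(\beta')$. Let $\hat c$ be the critical point of $\mathcal S(\theta,\hat u(\theta))$ near $\pi/2$, and $\hat M(a,b)$ the critical value. Since $\hat M(a,0)^2=q/2$, we have $\partial_a\hat M>0$. So $\hat M=1$ defines a holomorphic function $\hat a(b)=2+O(b)$.

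Let $(a,b)$ be real and near $(2,0)$, with $a\ge\hat a(b)$. By \eqref{Sy}, $M_u\ge\hat M\ge1$ on the compact convex set of admissible $u$ with $\epsilon u(\hat c)\ge\epsilon\hat u(\hat c)$. By \eqref{tent}, $T_\epsilon$ maps this set into itself. Let $u_\infty$ be its fixed point, and put $u_*=T_{-\epsilon}u_\infty$. By local uniqueness, $u_*=\hat u$ near $\pi/2$. Set
$$\mathcal U=\{u\text{ admissible}\colon\epsilon u_*\le\epsilon u\le\epsilon u_\infty\}.$$
For $u,v\in\mathcal U$, Lemma \ref{graph} gives on $[0,\pi)$
\begin{equation}\label{order}
\epsilon u_*\le\epsilon T_{-\epsilon}v\le\epsilon T_{-\epsilon}u_*<\epsilon T_\epsilon u_*\le\epsilon T_\epsilon u\le\epsilon u_\infty.
\end{equation}
Thus $T_\pm\mathcal U\subset\mathcal U$. Let $\sigma$ be the shift on $\Sigma=\{+,-\}^{\mathbb Z}$. For $\omega\in\Sigma$ put
$$u_\omega=\lim_{j\to\infty}T_{\omega_{-1}}\cdots T_{\omega_{-j}}u_*.$$
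By contraction, there is a unique sequence $\{\theta_j\}$ with $\theta_j=g_{u_{\sigma^j\omega},\omega_j}(\theta_{j+1})$. Put $\Pi\omega=(\theta_0,u_\omega(\theta_0))$, so that $f_{a,b}\circ\Pi=\Pi\circ\sigma$. We write $(x_j,x_{j-1})$ for the original coordinates of $\Pi\sigma^j\omega$.

If $\|u-v\|_*\le\delta$, then $S_u-S_v=O(\delta)$ uniformly. The bounds on second derivatives and the nondegeneracy of the critical points then show that $u-v$, $S_u'-S_v'$ and $g_{u,\pm}-g_{v,\pm}$ are $O(\sqrt\delta)$. With Lemma \ref{graph} this gives:
\begin{equation}\label{holder0}
\begin{gathered}
\text{if $\omega_j=\omega'_j$ for $|j|\le d$, then the values of}\\
\text{$\Pi$, $\theta_0$, $\theta_1$, $S'_{u_\omega}(\theta_0)$ at $\omega$ and $\omega'$ differ by $O(0.6^d)$.}
\end{gathered}
\end{equation}

\begin{prop}\label{coding}
We have $a^*(b)=\hat a(b)$. At this parameter $\Pi$ maps $\Sigma$ onto $\Omega$, and it is injective outside the preimage of $W^s(Q)\setminus\{Q\}$.
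\end{prop}
\begin{proof}
Let $a\ge\hat a(b)$. For $z=(\theta,y)\in R$ put $d(z)=\min_\omega|y-u_\omega(\theta)|\sin\theta$, and let $u$ attain the minimum. Suppose that the image $z'=(\theta',y')$ is in $R$. Let $\tilde\theta=g_{u,\pm}(\theta')$ be on the same side of $c_u$ as $\theta$. Since $|S_u'|\asymp|\cdot-c_u|$,
$$c|\theta-\tilde\theta|\cos(\theta'/2)\le|S_u(\theta)-S_u(\tilde\theta)|=|S_u(\theta)-\mathcal S(\theta,y)|\le C\beta d(z).$$
Also $|y'-T_\pm u(\theta')|\le C\beta|y-u(\theta)|+3|\theta-\tilde\theta|$. Multiplying by $\sin\theta'$ gives $d(z')\le C\beta d(z)$. So $d$ vanishes on bounded orbits. A bounded orbit other than $Q$ has a point with $0<\theta<\pi$. This point lies on the graph of some $u_\omega$, and hence in $\Pi(\Sigma)$. Thus $\Pi(\Sigma)$ is the set of points with bounded orbits. Periodic points are dense in it, so it consists of non wandering points.

If $\Pi\omega=\Pi\omega'$ and $\omega_j\ne\omega_j'$, then $\theta_{j+1}=\pi$ by \eqref{order}. So the point is in $W^s(Q)\setminus\{Q\}$.

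If $\Pi\omega$ is in the unstable manifold of $P$ or $Q$, then so is the graph of $u_\omega$, as it shrinks under backward iteration. An orbit in $W^s(Q)\setminus\{Q\}$ has a point with $\theta_1=\pi$. Along the graph of $u_\omega$ we have $w'=2-4S_{u_\omega}^2$. So its image is tangent to $\{w=-2\}\subset W^s(Q)$ at that point if and only if $M_{u_\omega}=1$. For $a=\hat a$ this happens for $u_*$, so the non wandering set is not hyperbolic and $\hat a\le a^*$. For $a>\hat a$ it never happens, so $a^*=\hat a$.
\end{proof}

From now on $a=a^*$, so that $\beta'=O(\beta)$. We identify $\mathcal M(f)$ with the space of shift invariant measures. Entropy is then upper semi-continuous and at most $\log2$. We discard the sequences which code $W^s(Q)\setminus\{Q\}$, since they form a null set for every invariant measure.

\subsection{Derivatives in the unstable direction}
Write $S,S'$ for the values of $S_{u_\omega},S'_{u_\omega}$ at $\theta_0$, and $M=M_{u_\omega}$. Define functions of $\omega$ by
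$$\xi=\cos\frac{\theta_1}2=\sqrt{1-S^2},\qquad\Delta=M^2-1,\qquad J=\frac{2|S'|}{\xi}.$$
Then $J=|d\theta'/d\theta|$ along the graph of $u_\omega$. By \eqref{energy} and \eqref{holder0},
\begin{gather}
J^2=4(1+O(\beta))(1+\Delta/\xi^2),\label{Jrough}\\
|\log J(\omega)-\log J(\omega')|\le\frac{C\,0.6^d}{\min\{\xi(\omega),\xi(\omega')\}}\quad\text{if $\omega_j=\omega_j'$ for $|j|\le d$.}\label{holder}
\end{gather}

\begin{lemma}\label{tilde}
The function $\tilde\lambda(\mu)=\int\log Jd\mu$ is lower semi-continuous, and
$$\tilde\lambda(\mu)=\lambda^u(\mu)-\tfrac12\mu\{Q\}\lambda^u(\delta_Q).$$
\end{lemma}
\begin{proof}
For each $l>0$, $\min\{\log J,l\}$ is bounded, and is continuous outside the closed null set $\{\xi=0\}$. So its integral is continuous in $\mu$. Letting $l\to\infty$ gives the first claim.

At $Q$ we have $J=2\sqrt A$, while by \eqref{normal} the unstable eigenvalue is $4A$. Now let $\mu\ne\delta_Q$ be ergodic. Almost surely $0<\theta_0<\pi$. Let $v(\omega)\neq0$ be the derivative in $\theta$ of the graph of $u_\omega$, as a vector in the original plane. Then $Df\,v=\pm J\,v\circ\sigma$. So $\log J-\log(\|Df\,v\|/\|v\|)$ is a measurable coboundary which is bounded below, and therefore has integral zero. As $J>1.9$, the line spanned by $v$ has a positive exponent, and is $E^u$.
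\end{proof}

Let $k=k(\omega)\ge0$ be the largest integer such that $(\omega_{-1},\ldots,\omega_{-k})$ is an initial segment of $(-\epsilon,\epsilon,\epsilon,\ldots)$. It is finite almost surely for every invariant measure.

\begin{lemma}\label{delta}
\begin{itemize}
\item[(a)] $(c\beta)^{k+1}\le\Delta\le C\beta^{k+1}$.
\item[(b)] For $b<0$, let $\Delta_Q$ be the value of $\Delta$ on the constant sequence $+$. Then $\Delta_Q=(\Delta_0+O(\beta))\beta^2$ for a constant $\Delta_0>0$, which equals $\cos(\pi/8)/(2\sqrt2)$ if $\phi=y$. If $\omega_{-1}=\omega_{-2}=+$, then $\Delta=\Delta_Q+O(\beta^3)$.
\item[(c)] If $\omega_1=-$, $\omega_2=\cdots=\omega_{n-1}=+$ and $\theta_n\le2\pi/3$, then
$$\theta_{n-j}=2^{-j}\theta_ne^{O(j\beta)}\quad(0\le j\le n-2),\qquad\arcsin\xi=2^{-n}\theta_ne^{O(n\beta)}.$$
\end{itemize}
\end{lemma}
\begin{proof}
We have $\|u_\omega-u_*\|_*\le6\beta^k$, which gives the upper bound in (a). The last claim in (b) follows in the same way. By \eqref{Sy}, $\Delta\ge c\beta|u_\omega-u_*|(\hat c)$. Let $U_j$ be the $0.01$-neighborhood of the $j$-th preimage of $\pi/2$ under the tent map along $(-\epsilon,\epsilon,\epsilon,\ldots)$. These intervals stay to the left of $0.9\pi$, and the relevant branch maps $U_j$ into $U_{j+1}$. After $k$ steps backward the two curves have different last symbols, so by \eqref{tent} they are a definite distance apart over $U_k$. By \eqref{vary}, each step forward multiplies the minimal distance by at least $\beta/5$. This proves (a).

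For $b<0$, let $u_Q=T_+u_Q$ be the curve of the constant sequence $+$. Recall that $u_*=T_+u_\infty$. By \eqref{tent}, $u_Q-u_\infty=4\cos(\pi/8)+O(\beta)$ at points $\pi/4+O(\beta)$. Apply \eqref{vary} and then \eqref{Sy}. This gives (b), with $\Delta_0=2\cdot\frac18\cdot\frac1{4\cos(\pi/4)}\cdot4\cos(\pi/8)$ when $\phi=y$.

Finally, (c) follows from $\sin\theta_j=(1+O(\beta))\sin(\theta_{j+1}/2)$.
\end{proof}

In particular, if $\omega_1=-$ is followed by $r\geq1$ plus signs, then
\begin{equation}\label{run}
\log_4(\Delta/\xi^2)\ge(1-C\beta)r-(k+1)(\ell+C).
\end{equation}

\subsection{First order expansion}
Along $a=\hat a(b)$, also for complex $b$, we have
\begin{equation}\label{alpha}
A=1+b\,\alpha(w,y)+O(b^2),\qquad\alpha(0,y_*)=0.
\end{equation}
The second equality expresses $\hat M=1$. The function $\alpha$ is holomorphic and depends continuously on $\phi$. With $w=y^2-2$, put
\begin{align*}
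I_1(y)&=\alpha-\frac{w(4-w^2)}4\,\partial_w\alpha-\frac{wy(2-w)}8\,\partial_y\alpha,\\
\psi(y)&=\frac{16\epsilon I_1(y)}{w^2}-\frac\epsilon2(y-w)-\psi_0,
\end{align*}
where the constant $\psi_0$ is chosen so that $\psi(2)=0$. Differentiation shows that $I_1(y_*)=I_1'(y_*)=0$. So $(\sqrt2-\epsilon y)^2\psi(y)$ is holomorphic near $[-2,2]$, and continuous in $\phi$.

We compute $\psi$ for $\phi=\phi_\kappa$. Differentiating the equations for $s$ and $\tilde s$ gives $s'=b/4+O(b^2)$ and $\tilde s'=-b/4+O(b^2)$. Hence $B'=b/8+O(b^2)$, and factoring $\mathcal D$ gives
$$A=\frac{B(y)^2}{B(x)}\,(1-b\kappa x^2+O(b^2)).$$
Therefore $\alpha=(y-y_*)/4-w/8-\kappa w^2$, and
$$\frac{16I_1}{w^2}=\frac{4(y-y_*)-wy}{w^2}+\frac{y-w}2-8\kappa(w^2-2).$$
Since $4(y-y_*)-wy=-(y-y_*)^2(y+2y_*)$, we obtain
\begin{equation}\label{psi}
\psi(y)=\frac{2\sqrt2-\epsilon y}{(\sqrt2-\epsilon y)^2}-8\epsilon\kappa\left((y^2-2)^2-2\right)-\psi_0.
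\end{equation}

Returning to general $\phi$, define
$$V=\frac8\beta\log\frac J2-\frac\epsilon2(x_{-1}-x_0)-\psi_0,\qquad\chi=\frac4\beta\log\left(1+\frac\Delta{\xi^2}\right)\ge0.$$
Then
\begin{equation}\label{units}
\tilde\lambda(\mu)=\log2+\frac\beta8\left(\psi_0+\int Vd\mu\right).
\end{equation}

\begin{prop}\label{expand}
Fix $\delta>0$ and $C_1>0$. The constants below may depend on them.
\begin{itemize}
\item[(a)] $V=\chi+O(1)$.
\item[(b)] If $\omega_{-1}=-\epsilon$ and $\xi\le1/2$, then $V=\psi(x_{-1})+\chi+O(\beta)$.
\item[(c)] If $\xi\ge\delta$, then $V=\psi(x_{-1})+O(\sqrt\beta)$. The error is $O(\beta)$ if moreover $\xi\circ\sigma^{-1}\ge\delta$ or $\omega_{-2}=-\epsilon$.
\item[(d)] $V\ge\min\{\psi(x_{-1}),C_1\}-O(\sqrt\beta)$.
\end{itemize}
\end{prop}
\begin{proof}
Part (a) is \eqref{Jrough}. Write $u=u_\omega$, $y=x_{-1}$ and $I=S'^2+S^2-1$. Then $J^2/4=1+I/\xi^2$, and \eqref{alpha} gives
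$$I=b\left(\alpha+\cos\theta_0\,(-2\sin^2\theta_0\,\partial_w\alpha+u'(\theta_0)\sin\theta_0\,\partial_y\alpha)\right)+O(\beta^2).$$
Mark values at $\sigma^{-1}\omega$ by the subscript $-$. We have $u'(\theta_0)=Z'_-\xi_-/(2S'_-)$, $\sin\theta_0=2S_-\xi_-$ and $\xi_-^2=S_-'^2-I_-$. Hence
$$u'(\theta_0)\sin\theta_0=Z_-'S_-\left(S_-'-\frac{I_-}{S_-'}\right)=-\frac{y(4-y^2)}4+O\left(\beta+\left|\frac{I_-}{S_-'}\right|\right).$$
By \eqref{energy}, $I=\Delta+O(\beta S'^2)$ and $|S'|\ge\frac12\max\{\xi,\sqrt\Delta\}$. So the error above is $O(\beta+\min\{\sqrt{\Delta_-},\Delta_-/\xi_-\})$. By Lemma \ref{delta}(a) it is always $O(\sqrt\beta)$, and it is $O(\beta)$ under the additional assumption of (c). Since $2\cos\theta_0=y^2-2+O(\beta)$, we get $I=bI_1(y)$ up to $\beta$ times this error. Together with $\xi^2=(y^2-2)^2/4+O(\beta)$, this proves (c).

In case (b), \eqref{tent} gives $S_u=\sin+bS_1+O(\beta^2)$ in $C^{1,1}[\pi/4,3\pi/4]$, where
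$$S_1(\theta)=\tfrac12\alpha(2\cos\theta,-2\epsilon\cos\tfrac\theta2)\sin\theta.$$
Put $\tilde I(\theta)=I_1(-2\epsilon\cos\frac\theta2)=2(S_1\sin\theta+S_1'\cos\theta)$. Then $\tilde I'=2(S_1''+S_1)\cos\theta$ and $\tilde I(\pi/2)=0$. Write $\theta_0=c_u+\tau$. Using $S_u'(c_u+\cdot)=-(1+O(\beta))\sin(\cdot)$, we get
$$I-\Delta=\int_{c_u}^{\theta_0}2S_u'(S_u''+S_u)=b\tilde I(\tfrac\pi2+\tau)+O(\beta^2\tau^2)$$
and $M^2-S^2=(1+O(\beta))\sin^2\tau$. The function $\tilde I/\cos^2$ is smooth. So (b) follows from the identity
$$\frac{J^2}4=\left(1+\frac{I-\Delta}{M^2-S^2}\right)\left(1+\frac\Delta{\xi^2}\right).$$

For (d) it remains to treat $\xi<\delta$ and $\omega_{-1}=\epsilon$. Then $\Delta\ge c\beta$, so $\chi\ge c/\delta^2$. By (a), $V\ge C_1$ if $\delta$ is chosen small enough.
\end{proof}

\subsection{Periodic orbits with small unstable Lyapunov exponents}\label{periodic}
In the rest of Sect.~2 we assume that $b<0$ and that $\phi$ is close to $y$. Put
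\begin{gather*}
\Gamma(\theta)=\psi(-2)+\sum_{j\ge0}\psi(2\cos(2^{-j}\theta)),\qquad\gamma=\Gamma(\pi/2),\\
\gamma_0=\psi(-2)+\psi(0)+\psi(\sqrt2).
\end{gather*}
We shall use the following properties.
\begin{itemize}
\item[(P1)] $\psi'<0$ on $(-\sqrt2,2]$, so $\psi\ge0$ there, and $\psi>0.99$ on $[-2,0]$.
\item[(P2)] $3.1<\gamma_0<\gamma<\gamma_0+0.04<3.16$.
\item[(P3)] $\psi(\sqrt{2-\sqrt2})>0.3$, \ $\psi(-\sqrt{2+\sqrt2})>4.8$, \ $\psi\big(-\sqrt{2-\sqrt{2+\sqrt2}}\big)>1.9$.
\item[(P4)] $\psi>4$ on $[-1.3,-0.8]$, and $\psi(-1)>10$.
\end{itemize}
These conditions are open in $\phi$, so it suffices to check them for $\phi=y$. In that case $\psi=v^{-1}+\sqrt2v^{-2}+1-\sqrt2$ with $v=y+\sqrt2$. This function increases to the left of its pole and decreases to the right. We have $\psi(-2)=2$, $\psi(0)=1$ and $\gamma_0=4-5\sqrt2/8=3.116\ldots$. Since $|\psi'|\le0.18$ on $[2\cos(\pi/8),2]$, we get $\gamma-\gamma_0\le0.18\cdot\frac43(\pi/8)^2<0.04$. The values in (P3) are $0.342\ldots$, $4.803\ldots$ and $1.910\ldots$. Finally $\psi(-0.8)=4.96\ldots$ and $\psi(-1)=10.24\ldots$.

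Put $L=\lceil\sqrt\ell\,\rceil$. Call $\tau$ a \emph{critical time} of $\omega$ if $\omega_{\tau+1}=-$ and this symbol is followed by at least $L$ plus signs. By Lemma \ref{delta}(c), $x_\tau=o(1)$ and $x_{\tau+1}=-2+o(1)$.

Let $\omega$ have critical times $\cdots<\tau_i<\tau_{i+1}<\cdots$, infinitely many in both directions. The $i$-th \emph{block} is the part of $\omega$ on $[\tau_i,\tau_{i+1})$. Its length is $n_i=\tau_{i+1}-\tau_i$. It is \emph{regular} if $0.9\ell\le n_i\le\ell$ and $\omega_j=+$ for $\tau_i+2\le j<\tau_{i+1}$. Otherwise it is \emph{irregular}. Set
\begin{gather*}
\rho=\beta^{0.9},\qquad D=\frac{16\Delta_Q}{\pi^2\beta}\asymp\beta,\\
p_i=\omega_{\tau_i}2^{-n_i},\qquad q_i=D4^{n_i},\qquad H_i=\sum_{j=\tau_i}^{\tau_{i+1}-1}V(\sigma^j\omega).
\end{gather*}
For regular blocks, $|p_i|\le\sqrt\rho$ and $q_i=O(1)$.

\begin{lemma}\label{regular}
There are constants $\gamma_2,\gamma_3$ with $\gamma_1:=\gamma_2+\gamma_3>0$ such that, if the blocks $i-1,\ldots,i+2$ are regular, then
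$$H_i=\gamma+q_i-\gamma_2p_i-\gamma_3p_{i+1}+2q_ip_{i+1}+O(\rho).$$
\end{lemma}
\begin{proof}
Let $\vartheta_i,\xi_i,\Delta_i,\chi_i$ be the values of $\theta_0,\xi,\Delta,\chi$ at time $\tau_i$. Suppose that the blocks $i-1$ and $i$ are regular. Lemma \ref{delta} and \eqref{energy} give
\begin{gather*}
\Delta_i=\Delta_Q+O(\beta^3),\qquad\xi_i=2^{-n_i}\vartheta_{i+1}(1+O(\rho)),\\
\cos\vartheta_i=S'+O(\beta)=\omega_{\tau_i}\xi_i+O(\beta).
\end{gather*}
In particular $\vartheta_i=\pi/2+O(\sqrt\rho)$. Under the hypothesis of the lemma this applies to $i$, $i+1$ and $i+2$. Hence $\vartheta_j=\frac\pi2(1-p_j)+O(\rho)$ for $j=i,i+1$. Since $\Delta_i/\xi_i^2=O(\beta)$,
$$\chi_i=\frac{4\Delta_Q}{\beta\xi_i^2}+O(\beta)=q_i(1+2p_{i+1})+O(\rho).$$
Apply Proposition \ref{expand}(b) at time $\tau_i$, and the sharper form of (c) at the other times of the block. With Lemma \ref{delta}(c) this gives
\begin{align*}
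H_i-\chi_i={}&\psi(2\cos\tfrac{\vartheta_i}2)+\psi(2\cos\vartheta_i)+\psi(-2)\\
&+\sum_{j\ge2}\psi(2\cos(2^{-j}\vartheta_{i+1}))+O(\rho).
\end{align*}
Now expand at $\vartheta_i=\vartheta_{i+1}=\pi/2$. We get $\gamma_1=\frac\pi2\Gamma'(\pi/2)$, which is positive by (P1).
\end{proof}

For $0.9\ell\le n\le\ell$, Lemma \ref{regular} gives
\begin{equation}\label{Hn}
H(n):=n\int Vd\nu_n=\gamma+D4^n-\gamma_12^{-n}+2D2^n+O(\rho).
\end{equation}
Let $\eta$ be the minimum of $H(n)/n$ over this range, and put $E(n)=H(n)-\eta n\ge0$. We have $H(n)\ge\gamma-o(1)$, with equality up to $o(1)$ for $n=\lfloor\ell-\sqrt\ell\rfloor$. Hence $\eta=(\gamma+o(1))/\ell$. Define the integer $N$ by
\begin{equation}\label{N}
\tfrac12\le3D4^N/\eta<2,
\end{equation}
so that $N=\ell-\log_4\ell+O(1)$. From $E(n+1)-E(n)=3D4^n-\eta+O(\sqrt\rho)$ we obtain
\begin{equation}\label{E}
\begin{gathered}
\min\{E(N),E(N+1)\}=0,\qquad\max\{E(N),E(N+1)\}\le2\eta,\\
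E(n)\ge\eta/3\quad\text{for }n\ne N,N+1.
\end{gathered}
\end{equation}
Put $W=\frac32D2^N$. Since $W\asymp\sqrt{\beta/\ell}$ and $2^{-N}\asymp\sqrt{\beta\ell}$, we have
\begin{equation}\label{scales}
\rho\ll W\ll2^{-N}\le\sqrt\rho\ll\eta\ll1,
\end{equation}
where $\ll$ means that the ratio is $o(1)$.

\subsection{Lower estimate of the unstable Lyapunov exponent}
We first show that irregular blocks are expensive. Let $k_i=k(\sigma^{\tau_i}\omega)$, and put
$$\tilde H_i=H_i-\eta n_i+3.2\left((k_i-1)^+-(k_{i+1}-1)^+\right).$$

\begin{lemma}\label{coarse}
For every block, $\tilde H_i\ge-o(1)$. For an irregular block, $\tilde H_i\ge c(1+n_i/\ell)$.
\end{lemma}
\begin{proof}
Let the block be $[0,n)$. Write $k=k_i$, $k'=k_{i+1}$, and let $\chi$ be evaluated at time $0$. Let $r\ge L$ be the length of the run of plus signs after $\omega_1$. Let $m$ be the number of minus signs among $\omega_2,\ldots,\omega_{n-1}$. Each of them is followed by fewer than $L$ plus signs, so $n\le r+mL+2$. By concavity of the logarithm and \eqref{run},
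\begin{equation}\label{chi}
\chi\ge4\log\left(1+\frac\Delta{\beta\xi^2}\right)\ge(1-C\beta)r-k\ell-C(k+1).
\end{equation}
Hence
\begin{equation}\label{length}
n/\ell\le(1+o(1))(1+(k-1)^+)+o(1)(\chi+m).
\end{equation}

If $k\ge1$, Proposition \ref{expand}(b) gives $V(\omega)=\psi(\sqrt2)+\chi+o(1)$. If $k=0$, then $\chi\ge L/2$ by \eqref{chi}, and Proposition \ref{expand}(a) gives $V(\omega)\ge\chi/2+1$. In both cases the first three terms of $H_i$ add up to at least $\gamma_0+\chi/2-o(1)$. By Proposition \ref{expand}(d), the other terms add up to at least $X-Cn\sqrt\beta$, where
$$X=\sum_{j=2}^{n-2}\min\{\psi(x_j)^+,100\}.$$
To estimate $X$ we use $x_n=o(1)$ and $x_j^2=2+x_{j+1}+O(\beta)$. There are three cases.

\smallskip
\noindent\emph{Case 1: $m=0$.} Then $k'=1$, and $x_{n-j}=2\cos(2^{-j}\pi/2)+o(1)$ for each fixed $j$. So $X\ge\gamma-\gamma_0-o(1)$.

\smallskip
\noindent\emph{Case 2: $m=1$ and $\omega_{n-1}=-$.} Then $k'=0$ and $x_{n-2}=\sqrt{2-\sqrt2}+o(1)$. So $X\ge0.3$ by (P3).

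\smallskip
\noindent\emph{Case 3: otherwise.} The number $m'$ of minus signs among $\omega_2,\ldots,\omega_{n-2}$ is at least $\max\{1,m/2\}$. Put $j=(k'-1)^+$. If $j\ge1$, then $\omega_{n-1}=+$ and $\omega_{n-2}=\cdots=\omega_{n-1-j}=-$. The first two of the points $x_{n-2},\ldots,x_{n-1-j}$ are $o(1)$-close to the two negative points in (P3). The others lie in $[-1.3,-0.8]$, since the third is near $-1.27$ and $y\mapsto-\sqrt{2+y}$ maps this interval into its interior. So these $j$ points contribute at least $3.35j$. By (P1),
$$X\ge3.35j+0.99(m'-j)\ge3.2j+0.15m'\ge3.2j+0.04+0.05m.$$

By (P2), in all three cases $X\ge\gamma-\gamma_0+3.2(k'-1)^++0.05m-o(1)$. Since $\eta+C\sqrt\beta=(\gamma+o(1))/\ell$, it follows that
\begin{equation}\label{first}
\tilde H_i\ge\gamma-(\gamma+o(1))\frac n\ell+3.2(k-1)^++0.05m+\frac\chi2-o(1).
\end{equation}
Inserting \eqref{length} and using $\gamma<3.16$ gives
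\begin{equation}\label{second}
\tilde H_i\ge0.03(k-1)^++0.04m+0.4\chi-o(1).
\end{equation}
This proves the first claim. With \eqref{length} it also gives $n/\ell\le C(1+\tilde H_i)$.

It remains to show that $\tilde H_i\ge c$ for an irregular block. If $m\ge1$ or $k\ne1$, this follows from \eqref{second}. If $n<0.9\ell$, it follows from \eqref{first}. In the remaining case $m=0$, $k=1$ and $r\ge n-2>\ell-2$. Then \eqref{run} gives $\Delta/\xi^2\ge c\beta$. So $\chi\ge c$, and \eqref{second} applies.
\end{proof}

We add one more coboundary, and set
$$K_i=\tilde H_i-(5D4^N-\gamma_3)(p_{i+1}-p_i).$$
Since always $p_i=o(1)$, Lemma \ref{coarse} holds for $K_i$ as well. If the blocks $i-1,\ldots,i+2$ are regular, Lemma \ref{regular} and \eqref{Hn} give
\begin{equation}\label{K}
K_i=E(n_i)+(\gamma_1-2q_i)(|p_i|-p_i)+(2q_i-5D4^N)(p_{i+1}-p_i)+O(\rho).
\end{equation}

Call a block \emph{good of type} $j\in\{0,1\}$ if it is the word $+-+\cdots+$ of length $N+j$. All other blocks are \emph{bad}. Put $E_i=E(n_i)$ for good blocks and $E_i=0$ for bad ones. A \emph{wall} is a good block whose type differs from that of the last good block before it. A \emph{defect} is a wall or a bad block. The \emph{cost} of a wall is $0.9W$, and that of a bad block of length $n$ is $W(3+n/\ell)$.

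\begin{prop}\label{peierls}
Let $\mathcal I$ be a finite interval of indices whose endpoints are at distance at least $d\ge0$ from every defect. Then $\sum_{i\in\mathcal I}(K_i-E_i)$ is at least the total cost of the defects in $\mathcal I$, minus $C2^{-d}$.
\end{prop}
\begin{proof}
Give each block a weight $s_i$. It is $1$ for an irregular block, $\eta$ for a regular block with $n_i\ne N,N+1$, $2^{-N}$ for any other bad block, and $0$ for a good block. Put $s_i^*=\max\{s_{i-1},\ldots,s_{i+2}\}$. We claim that
\begin{equation}\label{levels}
K_i-E_i\ge cs_i(1+n_i/\ell)-o(1)s_i^*\qquad\text{if }s_i^*>0.
\end{equation}
If $s_i^*=1$, this follows from Lemma \ref{coarse}. If $s_i^*=\eta$, then \eqref{K} reads $K_i=E(n_i)+O(\sqrt\rho)$. If $s_i^*=2^{-N}$, it reads $K_i=E(n_i)+\gamma_1(|p_i|-p_i)+O(W)$. In each case \eqref{E} and \eqref{scales} give the claim.

Suppose that $s_i^*=0$. If $n_i\ne n_{i+1}$, the third term in \eqref{K} equals $3D4^N\cdot2^{-N-1}=W$, for both orders of the two types. If $n_i=n_{i+1}$, it vanishes. Now let $d_i$ be the distance from $i$ to the nearest defect. If $d_i\ge2$, then $\omega$ agrees with a periodic sequence of good blocks on $d_i-1$ blocks on each side of block $i$. For that sequence $K_i=E_i$ exactly. Since $\xi\ge c2^{-N}$ on block $i$, \eqref{holder0} and \eqref{holder} give $|K_i-E_i|\le\beta^{-2}0.6^{(d_i-1)N}$. Altogether,
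\begin{equation}\label{quiet}
\begin{gathered}
K_i-E_i=W\cdot\mathbf 1_{\{n_i\ne n_{i+1}\}}+O(\rho_{d_i})\qquad\text{if }s_i^*=0,\\
\text{where }\rho_j=\min\{\rho,\ \beta^{-2}0.6^{(j-1)N}\}.
\end{gathered}
\end{equation}
Note that $\sum_j\rho_j=O(\rho)$ and $\rho_j\le C2^{-j}$.

Sum \eqref{levels} and \eqref{quiet} over $\mathcal I$. Charge the negative term in \eqref{levels} to a block attaining $s_i^*$, and the error in \eqref{quiet} to a nearest defect. A bad block $j$ retains at least $c2^{-N}(1+n_j/\ell)$. By \eqref{scales} this exceeds its cost plus $4W$. A wall $j$ with $s_{j-1}^*=0$ receives $W$ from $K_{j-1}$. Any other wall is within distance $2$ of a bad block, and receives $W$ from it. Each wall loses only $O(\rho)$. The terms which cross the ends of $\mathcal I$ amount to $O(2^{-d})$.
\end{proof}

Let $\mu\ne\delta_Q$ be ergodic. If $\mu$-typical sequences have no critical time, they contain no $L$ consecutive plus signs. Then (P1) and Proposition \ref{expand}(d) give
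\begin{equation}\label{nocrit}
\int Vd\mu\ge0.9/L>2\eta.
\end{equation}
Otherwise $\int(V-\eta)d\mu$ is the mean of $K_i$ per unit time. The added coboundaries do not contribute, as $k_{i+1}\le n_i$. By Proposition \ref{peierls} and the Ergodic Theorem,
\begin{equation}\label{mean}
\int(V-\eta)d\mu\ge\text{the mean per unit time of the $E_i$ and of the costs.}
\end{equation}
Also $\lambda^u(\delta_Q)=\log4+o(1)$. Hence
\begin{equation}\label{min}
\lambda^u_m=\log2+\tfrac\beta8(\psi_0+\eta),
\end{equation}
and \emph{the ergodic Lyapunov minimizing measures are exactly the $\nu_n$ with $n\in\{N,N+1\}$ and $E(n)=0$.}

\section{Proofs of the theorems}
We shall use repeatedly that, for $t>0$,
\begin{equation}\label{freeze}
\lambda^u(\mu_t)\le\lambda^u_m+(\log2)/t.
\end{equation}

\subsection{The orientation preserving case}
Let $b>0$. Let $(Z,z,y_Z)$ be either $(P,-,-1)$ or $(Q,+,2)$.

\begin{lemma}\label{lock}
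Suppose that for some polynomial $U$ the function
$$F(y)=\psi(y)+U(y^2-2)-U(y)-\psi(y_Z)$$
is positive on $[-2,2]\setminus\{y_Z\}$, with a pole at $\sqrt2$. Then for small $b>0$, $\delta_Z$ is the only measure which minimizes $\tilde\lambda$.
\end{lemma}
\begin{proof}
Put $\tilde V=V+U(x_0)-U(x_{-1})-V(Z)$. By Proposition \ref{expand}(c) and (d), with $C_1$ large,
$$\tilde V\ge\min\{F(x_{-1}),1\}-O(\sqrt\beta).$$
So $\tilde V\ge-C\sqrt\beta$ everywhere, and $\tilde V\ge c$ if $\omega_{-1}\ne z$. If the nearest symbol other than $z$ is at distance $d$ from time $0$, then \eqref{holder0} and \eqref{holder} give $\tilde V\ge-C\beta^{-1}0.6^d$. This event has measure at most $2\mu\{\omega_0\ne z\}$. Therefore
$$\int\tilde Vd\mu\ge\Big(c-C\sum_{d\ge0}\min\{\sqrt\beta,\beta^{-1}0.6^d\}\Big)\mu\{\omega_0\ne z\}.$$
The sum is $o(1)$, so the lemma follows from \eqref{units}.
\end{proof}

\noindent\emph{Proof of Theorem A.}
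Take $Z=P$ and $U(y)=\psi'(-1)y/3$, so that $F(-1)=F'(-1)=0$. First let $\phi=y$. By \eqref{psi}, $\psi+\psi_0=v^{-1}+\sqrt2v^{-2}$ with $v=\sqrt2-y$. Hence $0<\psi'(-1)<0.38$, and $F''>0$ on $[-2,\sqrt2)$. On $(\sqrt2,2]$ we have $\psi-\psi(-1)\ge\psi(2)-\psi(-1)>1.7$, while $U(y^2-2)-U(y)>-0.3$. Thus $(\sqrt2-y)^2F$ is positive on $[-2,2]$, except for a nondegenerate double zero at $-1$. This persists for $\phi$ close to $y$.

By Lemma \ref{lock}, $\lambda^u(\mu)\ge\tilde\lambda(\mu)>\lambda^u(\delta_P)$ for every $\mu\ne\delta_P$. By \eqref{freeze} and lower semi-continuity, every accumulation point of $\mu_t$ minimizes $\tilde\lambda$. So it is $\delta_P$.\qed

\medskip
\noindent\emph{Proof of Theorem C.}
Take $Z=Q$ and $U(y)=8(y+y^2-2)$. For $\phi=\phi_1$, \eqref{psi} gives
$$F(y)=\frac{2\sqrt2-y}{(\sqrt2-y)^2}-(1+\sqrt2)+8(2-y).$$
On $(\sqrt2,2]$ we have $F'<0$ and $F(2)=0$. On $[-2,\sqrt2)$ we have $F>8(2-\sqrt2)-1-\sqrt2>0$. So the hypothesis of Lemma \ref{lock} holds for all $\phi$ close to $\phi_1$.

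Hence $\lambda^u(\mu)\ge\tilde\lambda(\mu)>\frac12\lambda^u(\delta_Q)$ for $\mu\ne\delta_Q$, and of course $\lambda^u(\delta_Q)>\frac12\lambda^u(\delta_Q)$. With \eqref{half}, this shows that $\lambda^u_m=\frac12\lambda^u(\delta_Q)$ and that the infimum is not attained. By \eqref{freeze}, every accumulation point of $\mu_t$ minimizes $\tilde\lambda$. So it is $\delta_Q$.\qed

\subsection{Existence of equilibrium measures}
In the rest of the paper $b<0$ and $\phi$ is close to $y$.

\medskip
\noindent\emph{Proof of Theorem B(a).}
Fix integers $l\ge1$ and $j\ge2\ell(l+1)+2l+1$. Suppose that $\omega_1=-$ is followed by exactly $r\ge j$ plus signs. By \eqref{Jrough} and \eqref{run}, $\log J\ge r/2-(k+1)\ell$. Hence
$$(\log J-l)^+\ge\frac\beta{2\ell}\left(r-j+1-2\ell(k-l)^+\right).$$
The run of plus signs contains $r-j+1$ occurrences of the word $+^j$. The run $\omega_{-k}\cdots\omega_{-2}$ of minus signs contains $(k-l)^+$ occurrences of $-^l$, and different runs of plus signs give different such runs. So for ergodic $\mu\ne\delta_Q$,
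$$\lambda^u(\mu)\ge\int\min\{\log J,l\}d\mu+\frac\beta{2\ell}\mu[+^j]-\beta\mu[-^l],$$
where the brackets denote cylinders. This also holds for $\delta_Q$ by Lemma \ref{tilde}, and therefore for all $\mu$. The right hand side is continuous in $\mu$. Using $\mu[+^j]\ge\mu\{Q\}$ and letting $l\to\infty$, we see that $\mu^{(i)}\to\mu$ implies
$$\liminf_{i\to\infty}\lambda^u(\mu^{(i)})\ge\hat\lambda(\mu):=\tilde\lambda(\mu)+\frac\beta{2\ell}\mu\{Q\}-\beta\mu\{P\}.$$
By Proposition \ref{expand}(c), (P2) and (P4), we have $V(Q)+4/\ell>\eta$ and $V(P)-8>\eta$. By \eqref{units} and \eqref{min}, $\hat\lambda(\delta_Q)$ and $\hat\lambda(\delta_P)$ both exceed $\lambda^u_m$.

Let $t>0$ and $\mathcal P=\sup(h-t\lambda^u)\ge-t\lambda^u_m$. Let $\mu$ be an accumulation point of a maximizing sequence. Then $h(\mu)-t\hat\lambda(\mu)\ge\mathcal P$. The function $h-t\hat\lambda$ is affine. It is less than $\mathcal P$ at $\delta_P$ and $\delta_Q$. On measures with no atom at $P$ or $Q$ it equals $h-t\lambda^u\le\mathcal P$. So $\mu$ has no such atom, and is an equilibrium measure.\qed

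\subsection{The transition parameters}
Write $\lambda_n(b)=\lambda^u(\nu_n)$.

\begin{lemma}\label{complex}
There is $r>0$ such that for all large $n$, $\lambda_n$ extends holomorphically from small negative $b$ to $\{|b|<r2^{-n}\}$, with $\lambda_n(0)=\log2$ and $|\lambda_n|\le C$.
\end{lemma}
\begin{proof}
Let $a=\hat a(b)$ with $b$ complex, where $\hat a$ is the branch defined with $\epsilon=-$. Prescribe $\theta_n=\vartheta$ near $\pi/2$. Consider the equations
$$\sin(\theta_{j+1}/2)=\mathcal S(\theta_j,y_j)\quad(1\le j<n),\qquad y_{j+1}=Y(\theta_j,y_j)\quad(j\bmod n).$$
For $b=0$ they are solved by $\theta_{n-j}=2^{-j}\vartheta$ for $j\le n-2$ and $\theta_1=\pi-2^{1-n}\vartheta$. By the contraction principle, this solution continues holomorphically to $|b|<c$, uniformly in $n$. As in Lemma \ref{delta}(c), $\pi-\theta_1=2^{1-n}\vartheta e^{O(n|b|)}$. Also $y_n=2\cos(\vartheta/2)+O(b)$. The orbit closes up if
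$$\cos^2(\theta_1/2)=1-A(2\cos\vartheta,y_n)\sin^2\vartheta.$$
Put $\vartheta=\pi/2-2^{-n}\zeta$ with $|\zeta|\le2$, and let $|b|<r2^{-n}$. By \eqref{alpha}, here $A-1=O(|b|2^{-n}+|b|^2)=O(r4^{-n})$. So the equation becomes $\zeta^2=\pi^2/4+O(r+2^{-n/2})$. For small $r$, Rouch\'e's theorem gives a unique root near $\pi/2$, which is holomorphic in $b$. For real $b<0$ this root is real, and $\vartheta<c_u$ for every admissible $u$. So the orbit is the support of $\nu_n$.

Along this orbit $|x_0|\asymp2^{-n}$, and $1.2\le|x_j|\le2.1$ for $0<j<n$. The derivative sends $(1,m_j)$ to $\Lambda_j\cdot(1,m_{j+1})$, where
$$\Lambda_j=2x_j-b\,\partial_x\phi-b\,\partial_y\phi\cdot m_j,\qquad m_{j+1}=1/\Lambda_j.$$
If $|m_0|\le1$, then $|\Lambda_0|\asymp2^{-n}$, $\Lambda_1=2x_1+O(r)$, and $2\le|\Lambda_j|\le5$ for $0<j<n$. So $m_0\mapsto m_n$ maps the unit disc strictly inside itself. Its attracting fixed point is holomorphic in $b$, and gives the unstable eigenvalue $\Lambda=\prod\Lambda_j$. Thus $\lambda_n=\frac1n\log(-\Lambda)$ is holomorphic with bounded real part. It equals $\log2$ at $b=0$, by the conjugacy to the tent map. After halving $r$, the Borel--Carath\'eodory inequality bounds $|\lambda_n|$.
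\end{proof}

Put $b=-z4^{-n}/n$, with $z$ in a compact interval in $(0,\infty)$. For large $n$, both $n$ and $n+1$ lie in $[0.9\ell,\ell]$. By \eqref{Hn} and Lemma \ref{delta}(b),
$$\Theta_n(z):=\frac{8n(n+1)}\beta(\lambda_{n+1}-\lambda_n)=nH(n+1)-(n+1)H(n)\longrightarrow\gamma\left(\frac z{z_0}-1\right)$$
uniformly as $n\to\infty$, where
\begin{equation}\label{z0}
z_0=\frac{\pi^2\gamma}{48\Delta_0}.
\end{equation}
For $\phi=y$ we have $\gamma=3.149\ldots$, which gives $z_0=1.98\ldots$.

By Lemma \ref{complex} and Cauchy's estimates, $(\lambda_{n+1}-\lambda_n)/b$ has second derivative $O(8^n)$ for $|b|\le c2^{-n}$. Hence $\Theta_n''=O(2^{-n})$, and therefore $\Theta_n'\to\gamma/z_0$ uniformly. So for large $n$, $\Theta_n$ is increasing on $[z_0/10,10z_0]$ and has exactly one zero $z_n$ there, with $z_n\to z_0$. Define $b_n=-z_n4^{-n}/n$.

Now let $b<0$ be small. By \eqref{N}, $N4^N\beta/z_0\in[0.4,2.1]$. So $b_{N-1}<b<b_{N+1}$, and $\lambda_{N+1}-\lambda_N$ has the sign of $b_N-b$. Together with the statement following \eqref{min}, this proves the assertions of Theorem B(b) and (c) about Lyapunov minimizing measures.

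\subsection{Convergence of equilibrium measures as $t\to+\infty$}
We complete the proof of Theorem B. Here $b$ is fixed, and $o(\cdot)$ and $O(\cdot)$ refer to $t\to+\infty$. Almost all ergodic components of an equilibrium measure are equilibrium measures. So it suffices to prove convergence for an arbitrary choice of ergodic $\mu_t$.

By \eqref{freeze} and \eqref{nocrit}, for large $t$ the $\mu_t$-typical sequences have critical times. By \eqref{mean}, the frequency of defects is $O(1/t)$. So is the fraction of time spent in bad blocks, or in good blocks with $E_i>0$. If only one of $E(N),E(N+1)$ vanishes, then $\mu_t$ converges to the corresponding $\nu_n$. This proves (b).

Suppose now that $E(N)=E(N+1)=0$. Put $T=t\beta/8$ and $G=\lceil\sqrt T\,\rceil$. On measures with no atom at $Q$, the measure $\mu_t$ maximizes
$$\mathcal F(\mu)=h(\mu)-T\int(V-\eta)d\mu.$$
Let $W_{01}$ be the sum of all the $K_i$ for the sequence made of good blocks of type $0$ followed by good blocks of type $1$. Define $W_{10}$ in the same way. By \eqref{quiet}, both are within $W/100$ of $W$. Let $\bar W$ be their average, and put
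$$p=\frac{e^{-T\bar W}}{\sqrt{N(N+1)}}.$$

A \emph{gap} is a maximal run of blocks which are not defects. All its blocks have the same type. It is \emph{long} if it has at least $G$ blocks. Suppose that a wall lies between two long gaps, and sum $K_i$ from the middle of the first gap to the middle of the second. By \eqref{holder} and \eqref{quiet}, the result is $W_{01}$ or $W_{10}$ up to an error exponentially small in $G$. This error is $o(1/T)$.

\smallskip
\noindent\emph{Lower estimate.}
Consider the stationary process made of alternating runs of good blocks of types $0$ and $1$. Let the numbers of blocks in the runs be independent, and equal for type $j$ to $G+1$ plus a geometric variable of mean $1/((N+j)p)$. A pair of runs has mean duration $(2+o(1))/p$. Its entropy is
$$\log\frac e{Np}+\log\frac e{(N+1)p}+o(1)=2+2T\bar W+o(1),$$
and the sum of $TK_i$ over it is $2T\bar W+o(1)$. By Abramov's formula,
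\begin{equation}\label{lower}
\mathcal F(\mu_t)\ge(1+o(1))p.
\end{equation}

\smallskip
\noindent\emph{Upper estimate.}
By \eqref{lower}, $\mu_t$ has positive entropy, so typical sequences have defects. Their frequency is $O(1/T)$, so there are also long gaps. Call the part between two consecutive long gaps a \emph{cluster}. A cluster is \emph{simple} if it is a single wall.

Walls of the two kinds alternate. So we may add $\pm(W_{10}-W_{01})/2$ to each wall, with the sign depending on its kind, without changing any mean. Assign to a simple cluster the price $\bar W$. Assign to any other cluster the sum of $0.8W$ for each wall and the cost of each bad block. By Proposition \ref{peierls}, $\int(V-\eta)d\mu_t$ is at least the mean per unit time of these prices, each reduced by $o(1/T)$.

For large $T$ we have $\sum_n2^ne^{-TW(3+n/\ell)}\le e^{-3TW}$. A cluster is determined by the type of the preceding gap, by its $d$ defects, and by $d-1$ gap lengths less than $G$. So for each preceding type,
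\begin{equation}\label{clusters}
\sum_{\text{non simple}}e^{-T\cdot\text{price}}\le e^{-3TW}+\sum_{d\ge2}G^{d-1}(2e^{-0.8TW})^d=o(e^{-T\bar W}).
\end{equation}

Let $v_j$ be the frequency of long gaps of type $j$, and $m_j$ the fraction of time spent in them. The mean number of blocks in such a gap is $m_j/((N+j)v_j)$. Let $v_*$ be the frequency of non simple clusters. Simple clusters change the type, so $|v_0-v_1|\le v_*$.

Induce on the starting times of long gaps. The type of a long gap and the following cluster determine the type of the next long gap. So the entropy of the induced system is at most the sum of the entropies of the gap length and of the cluster, both conditioned on the type. A positive integer valued variable of mean $m$ has entropy at most $\log(em)$. For the cluster we use
$$-\sum_ia_i\log a_i+\sum_ia_it_i\le\log\sum_ie^{t_i},$$
valid for any probability vector $(a_i)$. Fix $\varkappa\in\mathbb R$. We take $t_i$ to be $-T$ times the price, increased by $|\varkappa|$ for non simple clusters. Abramov's formula and \eqref{clusters} give
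$$\mathcal F(\mu_t)\le\sum_{j=0,1}v_j\left(\log\frac{e\,m_j}{(N+j)v_j}-T\bar W+o(1)\right)-|\varkappa|v_*,$$
where a term with $v_j=0$ is omitted. We have $-|\varkappa|v_*\le\varkappa(v_0-v_1)$, and $v\log(eX/v)\le X$ for $v,X>0$. Hence
\begin{equation}\label{upper}
\mathcal F(\mu_t)\le(1+o(1))e^{-T\bar W}\left(\frac{m_0e^\varkappa}N+\frac{m_1e^{-\varkappa}}{N+1}\right).
\end{equation}

Let $(\bar m_0,\bar m_1)$ be an accumulation point of $(m_0,m_1)$ as $t\to+\infty$. Compare \eqref{lower} with \eqref{upper}, and take the infimum over $\varkappa$. This gives $2\sqrt{\bar m_0\bar m_1}\ge1$. Since $\bar m_0+\bar m_1\le1$, we get $\bar m_0=\bar m_1=1/2$. The lengths of long gaps tend to infinity, so $\mu_t\to\frac12(\nu_N+\nu_{N+1})$. This proves (c), and completes the proof of Theorem B.\qed

\end{document}
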